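\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathfrak B}
\newcommand{\g}{\mathfrak g}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Keys of arbitrary words and Demazure atoms in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We read the right and left keys of an arbitrary word, for any symmetrizable Kac--Moody algebra, from a maximization problem of Greene type. The maximum gives the shape of the word, the starting points of the maximizers give its right key, and their end points give its left key. This describes the Demazure atoms in every component of a tensor product of highest weight crystals, and it contains Santos' description of the type $C$ atoms by frank words. The problem is made purely combinatorial in types $A$, $B$, $C$, $D$, $G_2$ and in affine type $A$. In finite type, we determine exactly when it can be solved by chains in the Bruhat order.
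\end{abstract}

\maketitle

\section{Introduction}

Demazure characters are generating functions of certain subsets $\B_\nu$ of a highest weight crystal $\B^\lambda$, indexed by the Weyl group orbit of $\lambda$ \cite{Kas93,Lit94}. Removing from $\B_\nu$ all smaller Demazure crystals leaves the Demazure atom $\widehat\B_\nu$. The atoms partition $\B^\lambda$, and the right key of an element records the atom that contains it. The left key does the same for opposite Demazure crystals.

In type $A$, Lascoux and Sch\"utzenberger \cite{LS} computed the keys of a tableau from the frank words in its Knuth class. Santos \cite{San} did this for Kashiwara--Nakashima tableaux of type $C$. His main theorem says that the atoms are the fibres of a map obtained by finding the frank words with the symplectic \emph{jeu de taquin} and splitting their first columns. Jacon and Lecouvey \cite{JL} extended the procedure to symmetrizable Kac--Moody algebras, where it reduces the problem to combinatorial $R$-matrices and to keys for fundamental weights. There are scanning algorithms in types $A$ and $C$ \cite{Wil,San2}, reductions by virtualization \cite{AS,AGHT}, a description by alcove paths \cite{Len}, and a recursion along the crystal graph \cite{HL}. In type $A$, Lapointe and Pena \cite{LP} recently expressed the right key of a tableau through decreasing subwords of its subtableaux. Each of these methods either needs a tableau, or a similar normal form, as its input, or moves the element through the crystal. The lack of direct methods in general type is pointed out in \cite{AGHT}.

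We give a formula that applies to any word as it stands. In type $C_n$ it reads as follows. Let $w=w_1\cdots w_m$ be a word on the alphabet $1<\dots<n<\ov n<\dots<\ov1$, and let $\lambda$ be the shape of its insertion tableau. To an entrywise decreasing sequence $S_1\ge\dots\ge S_m$ of columns of length $k$, admissible or not, assign the score
\[
\#\{p: w_p\in S_p\}-\#\{p:\ov{w_p}\in S_p\}.
\]
The greatest score is $\lambda_1+\dots+\lambda_k$. If $\lambda$ has a column of length $k$, then among the sequences of greatest score there is a least $S_1$ and a greatest $S_m$. \emph{These are the columns of length $k$ of the right key and of the left key.}

Our main result, Theorem \ref{main}, is the general form of this statement. It holds for every symmetrizable Kac--Moody algebra and every element of a tensor product of highest weight crystals. Sequences of columns are replaced by chains of weight vectors in an irreducible module, and the theorem identifies all vectors at which an optimal chain can start or end. The theorem of Santos is the case of frank words in type $C$ (Corollary \ref{frank}).

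The closest earlier work concerns shapes. In type $A$ the formula for $\lambda$ is Greene's theorem \cite{Gre}, and the same sequences of columns underlie the tropical representations of Johnson and Kambites \cite{JK}. Our chains are a variant of the trails of Berenstein and Zelevinsky \cite{BZ}. Using total positivity and Laplace's method, Biane, Bougerol and O'Connell \cite{BBO} extended Greene's formula to finite Weyl groups. In finite type, Proposition \ref{greene} is their result, up to passing to the Langlands dual. It implies a membership test for Demazure crystals, although keys are not their subject. Our proof uses only $\mathfrak{sl}_2$ commutation relations, and this is what allows us to leave finite type and to follow the two ends of an optimal chain.

Section \ref{SecWords} recalls Demazure modules, words and keys. Section \ref{SecChains} introduces chains and studies their behaviour under crystal operators. The main theorem is proved in Section \ref{SecKeys}. Section \ref{SecClassical} makes it explicit in the classical types and in affine type $A$. Type $D$ needs a parity condition that has no counterpart in the other classical types. One might hope that chains in the Bruhat order always suffice. Section \ref{SecBruhat} shows that they do not, and determines in finite type when they do.

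\section{Demazure modules, words and keys}\label{SecWords}

\subsection{Bruhat order and Demazure modules}

Let $\g$ be a complex symmetrizable Kac--Moody algebra, with Chevalley generators $E_i,F_i$, simple roots $\alpha_i$, fundamental weights $\omega_i$, weight lattice $\Lambda$ and Weyl group $W=\langle s_i\rangle$. Fix a nondegenerate invariant form, real on $\Lambda$, with $(\alpha_i,\alpha_i)>0$. Let $U^+$ be the algebra generated by the $E_i$. A \emph{monomial} is a product of $E_i$'s, possibly empty. A weight $\gamma'$ is \emph{higher} than $\gamma$ if $\gamma'-\gamma$ is a sum of simple roots, possibly empty.

For a dominant weight $\xi$, let $W_\xi$ be its stabilizer. We write $\le$ for the Bruhat order on $W$ and on $W/W_\xi\simeq W\xi$. Let $V=V(\xi)$ be the irreducible module of highest weight $\xi$, with weight spaces $V_\gamma$. For $\sigma\in W$, the space $V_{\sigma\xi}$ is spanned by an \emph{extremal vector} $v_{\sigma\xi}$, and $D_\sigma=U^+v_{\sigma\xi}$ is a \emph{Demazure module}. We use three standard facts, see \cite[Chapter VIII]{Kum} and \cite[Proposition 11.4]{Kac}.
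\begin{enumerate}
\item[(D1)] $v_{\tau\xi}\in D_\sigma$ if and only if $\tau\xi\le\sigma\xi$.
\item[(D2)] $\C[F_i]D_\sigma=D_{\max(\sigma,s_i\sigma)}$.
\item[(D3)] Two weights $\gamma,\gamma'$ of $V$ satisfy $(\gamma,\gamma')\le(\xi,\xi)$, with equality if and only if $\gamma=\gamma'\in W\xi$.
\end{enumerate}
Note also that $(\tau\mu,\gamma)\le(\mu,\xi)$ for $\mu$ dominant, $\tau\in W$ and $\gamma$ a weight of $V$.

\subsection{Words and their keys}

We realize $\B^\mu$ by Lakshmibai--Seshadri (LS) paths \cite{Lit94,Kas96}. Such a path is a broken line from the origin with successive steps
\begin{equation}\label{LS}
a_1\tau_1\mu,\ \dots,\ a_s\tau_s\mu,\qquad a_p>0,\quad \textstyle\sum_p a_p=1,\quad \tau_1>\dots>\tau_s \text{ in } W/W_\mu,
\end{equation}
subject to integrality conditions that we shall not need. The straight line to any point of $W\mu$ is an LS path.

A \emph{word} is an element $w=b_1\otimes\dots\otimes b_r$ of a tensor product $\B^{\mu_1}\otimes\dots\otimes\B^{\mu_r}$. We identify it with the concatenation of the paths $b_1,\dots,b_r$, and record it by its sequence of \emph{steps} $x=(x_1,\dots,x_m)$. For any sequence $x$ put $\pi_p=x_1+\dots+x_p$, for $0\le p\le m$. When an index $i$ is fixed, the numbers $h_p=(\pi_p,\alpha_i)$ are the \emph{heights} of $x$. The following facts are due to Littelmann \cite{Lit94,Lit95}. For the form given to (P2), see also \cite[Section 2.2]{BBO}.
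\begin{enumerate}
\item[(P1)] The connected component of $w$ is isomorphic to a unique $\B^\lambda$. For its highest weight word, every $\pi_p$ is dominant and $\pi_m=\lambda$. We call $\lambda$ the \emph{shape} of $w$, and write $P(w)$ for the image of $w$ in $\B^\lambda$.
\item[(P2)] Subdivide the steps so that each one either never goes below the least height reached before it, or starts at that height and goes strictly down. Call the steps of the second kind \emph{records}. Then $e_i^{\max}w:=e_i^{\varepsilon_i(w)}w$ is obtained by replacing every record $y$ with $s_iy$. Moreover $\varphi_i(w)=2(h_m-\min_ph_p)/(\alpha_i,\alpha_i)$.
\item[(P3)] An LS path of shape $\lambda$, written as in \eqref{LS}, lies in the Demazure crystal $\B_\nu$ if and only if $\tau_1\lambda\le\nu$.
\end{enumerate}

\begin{definition}
The \emph{right key} $K_+(w)\in W/W_\lambda$ and the \emph{left key} $K_-(w)\in W/W_\lambda$ are the first and last directions, $\tau_1$ and $\tau_s$, of $P(w)$.
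\end{definition}

By (P3), $P(w)$ lies in the atom $\widehat\B_\nu=\B_\nu\setminus\bigcup_{\nu'<\nu}\B_{\nu'}$ if and only if $K_+(w)\lambda=\nu$. These are the usual keys, see \cite{JL,AGHT}.

\begin{example}
In the classical types we take an orthonormal basis $\epsilon_1,\dots,\epsilon_n$ of weights. The letters $j$ and $\ov j$ are the single steps $\epsilon_j$ and $-\epsilon_j$, and a spin column is also a single step. The letter $0$ of type $B_n$ has the two steps $-\frac12\epsilon_n,\frac12\epsilon_n$. A tableau $T$ becomes a word by reading its columns from top to bottom and from right to left, as in \cite{San}. In types $A$, $B$ and $C$, if $\lambda_k>\lambda_{k+1}$, the \emph{column of length $k$} of a key $\sigma W_\lambda$ is $\{\sigma(1),\dots,\sigma(k)\}$. Here $\lambda_{n+1}=0$.
\end{example}

\section{Chains and crystal operators}\label{SecChains}

In this section and the next, $\xi$ is an arbitrary dominant weight and $V=V(\xi)$.

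\subsection{Chains}

\begin{definition}
Let $x=(x_1,\dots,x_m)$ be a sequence in $\Lambda\otimes\R$. A \emph{chain} for $x$ is a sequence $v_0,v_1,\dots,v_{m+1}$ of nonzero weight vectors of $V$ such that $v_{p+1}\in U^+v_p$ for all $p$. It \emph{starts} at $v_0$ and \emph{ends} at $v_{m+1}$. Its \emph{score} is
\[
\sum_{p=1}^m (x_p,\wt v_p).
\]
A chain of greatest score is \emph{optimal}. A chain for a word is a chain for its steps.
\end{definition}

Subdividing a step $y$ into $ty,(1-t)y$ does not change the best score between a given start and a given end. Indeed, of the two vectors assigned to the two pieces, we may use the better one for both.

Call a subspace $A\subseteq V$ \emph{graded} if it is spanned by weight vectors. For $c\in\R$, let $Z_x^c(A)$ be the span of the ends of the chains that start in $A$ and have score at least $c$. This space is graded and stable under $U^+$. It decreases as $c$ grows, and it depends only on $U^+A$.

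Write $v_{p+1}=u_pv_p$, expand each $u_p\in U^+$ in monomials, and sum by parts. This shows that $Z_x^c(A)$ is spanned by the vectors $u_m\cdots u_0v$, where $v\in A$ is a weight vector, the $u_p$ are monomials, and the score
\begin{equation}\label{abel}
s(u;v)=\Big(\pi_m,\ \wt v+\sum_{p=0}^m\wt u_p\Big)-\sum_{p=0}^m(\pi_p,\wt u_p)
\end{equation}
is at least $c$. In particular, $Z^c_x(A)$ is additive in $A$. Cutting chains at a step $y$ therefore gives
\begin{equation}\label{cut}
Z^c_{(x',y,x'')}(A)=\sum_{d\in\R}\ \sum_{\gamma\in\Lambda} Z_{x''}^{\,c-d-(y,\gamma)}\big(Z^d_{x'}(A)\cap V_\gamma\big).
\end{equation}

\subsection{Reflecting a step}

Fix $i$, and recall that $h_p=(\pi_p,\alpha_i)$, so that $h_0=0$.

\begin{lemma}\label{commute}
Let $A$ be a graded subspace.
\begin{enumerate}
\item If $h_m\le h_p$ for all $p$ and $A$ is stable under $F_i$, then $Z^c_x(A)$ is stable under $F_i$.
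\item If $h_p\ge0$ for all $p$, then $Z^c_x(\C[F_i]A)\subseteq\sum_{l\ge0}F_i^l\,Z_x^{c+lh_m}(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The commutator $[F_i,E_j]$ vanishes for $j\ne i$ and acts by a scalar on each weight space for $j=i$. Hence
\[
F_i\,u_m\cdots u_0v-u_m\cdots u_0\,F_iv
\]
is a linear combination of vectors $u'_m\cdots u'_0v$, where $u'$ is obtained from $u$ by deleting one factor $E_i$ from one of the $u_p$. By \eqref{abel},
\[
s(u;F_iv)=s(u;v)-h_m,\qquad s(u';v)=s(u;v)-h_m+h_p.
\]
Under the hypothesis of (1), both numbers are at least $s(u;v)$, which proves (1).

Under the hypothesis of (2), suppose that $s(u;F_iv)\ge c$. Then $s(u';v)\ge c$ and $s(u;v)\ge c+h_m$. Thus $Z^c_x(F_iA)\subseteq Z^c_x(A)+F_iZ_x^{c+h_m}(A)$, and (2) follows by iteration.
\end{proof}

\begin{lemma}\label{reflect}
Let $x=(x',y,x'')$ and $\tilde x=(x',s_iy,x'')$. Suppose that $x'$ ends at its least height, and that the heights of $x''$ are nonnegative, the last one being $h$. If $A$ is graded and stable under $F_i$, then
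\[
Z^c_x(A)\subseteq\sum_{l\ge0}F_i^l\,Z^{c+lh}_{\tilde x}(A),
\]
and the same holds with $x$ and $\tilde x$ exchanged.
\end{lemma}

\begin{proof}
By Lemma \ref{commute}(1), the graded space $M=Z^d_{x'}(A)$ is stable under $E_i$ and $F_i$. So it is a sum of finite-dimensional $\mathfrak{sl}_2$-modules, and $M_\gamma$ is the image of $M_{s_i\gamma}$ under a power of $E_i$ or a power of $F_i$. In the first case $Z^a_{x''}(M_\gamma)\subseteq Z^a_{x''}(M_{s_i\gamma})$. In the second we apply Lemma \ref{commute}(2). In both cases, for every $a\in\R$,
\[
Z^a_{x''}(M_\gamma)\subseteq\sum_{l\ge0}F_i^l\,Z^{a+lh}_{x''}(M_{s_i\gamma}).
\]
Substitute this in \eqref{cut} and use $(y,\gamma)=(s_iy,s_i\gamma)$. The hypotheses are symmetric in $x$ and $\tilde x$.
\end{proof}

\begin{lemma}\label{emax}
Let $w$ be a word, let $w'=e_i^{\max}w$, and let $A$ be graded and stable under $F_i$.
\begin{enumerate}
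\item $Z_w^c(A)\ne0$ if and only if $Z^c_{w'}(A)\ne0$.
\item If $Z^{c'}_w(A)=0$ for all $c'>c$, then
\[
Z^c_w(A)=\begin{cases}Z^c_{w'}(A)&\text{if }\varphi_i(w)>0,\\ \C[F_i]\,Z^c_{w'}(A)&\text{if }\varphi_i(w)=0.\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By (P2), we pass from $w$ to $w'$ by reflecting the records one at a time. We do so from the last to the first. When a record $y$ is reflected, the part before $y$ is still unchanged, so it ends at its least height. The part after $y$ consists of reflected records and of stretches that never go below their own starting height. So Lemma \ref{reflect} applies, with $h\ge(\alpha_i,\alpha_i)\varphi_i(w)/2$.

Since $Z^{c+lh}\subseteq Z^c$, each reflection preserves the space $\C[F_i]Z^c(A)$, for every $c$. This proves (1). If $\varphi_i(w)=0$, then $Z^c_w(A)$ is stable under $F_i$ by Lemma \ref{commute}(1), which gives the second case of (2). If $\varphi_i(w)>0$, then $h>0$ at every reflection. The terms with $l>0$ in Lemma \ref{reflect} then vanish, so each reflection preserves $Z^c(A)$ itself.
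\end{proof}

\begin{proposition}\label{greene}
Let $w$ be a word of shape $\lambda$.
\begin{enumerate}
\item The greatest score of a chain for $w$ is $(\lambda,\xi)$.
\item If $\sigma=s_{i_1}\cdots s_{i_l}$ is a reduced expression, the greatest score of a chain for $w$ starting at $v_{\sigma\xi}$ is $\big(\wt(e_{i_l}^{\max}\cdots e_{i_1}^{\max}w),\,\xi\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma \ref{emax}(1) with $A=V$, we may assume that $w$ has highest weight. Every $\pi_p$ is then dominant, so \eqref{abel} gives
\begin{equation}\label{bound}
\text{score}\le(\lambda,\wt v_{m+1})\le(\lambda,\xi).
\end{equation}
The constant chain $v_\xi,\dots,v_\xi$ attains this bound.

(2) Starting at $v_{\sigma\xi}$ gives the same best score as starting anywhere in $D_\sigma$. If $l=0$, all vectors of the chain have weight $\xi$, and the claim is clear. Otherwise put $i=i_1$ and $w'=e_i^{\max}w$. By (D2), $D_\sigma=\C[F_i]D_{s_i\sigma}$. By Lemma \ref{emax}(1), $Z^c_w(D_\sigma)\ne0$ if and only if $Z^c_{w'}(D_\sigma)\neq0$. The heights of $w'$ are nonnegative, so by Lemma \ref{commute}(2) this holds if and only if $Z^c_{w'}(D_{s_i\sigma})\ne0$. We conclude by induction on $l$.
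\end{proof}

\section{Right and left keys and Demazure atoms}\label{SecKeys}

\subsection{Optimal chains for LS paths}

Fix a dominant weight $\lambda$. For $\tau\in W/W_\lambda$, let $\hat\tau$ be its element of minimal length, and let $L_\tau$ be the sum of the weight spaces $V_\gamma$ with $(\tau\lambda,\gamma)=(\lambda,\xi)$. For the trivial coset we write $L$.

\begin{lemma}\label{face}
Every nonzero weight vector $v\in L_\tau$ satisfies $v_{\hat\tau\xi}\in U^+v$. Moreover, $L_\tau\subseteq\sum_{\sigma\in\tau}D_\sigma$.
\end{lemma}

\begin{proof}
Let $J=\{j:(\lambda,\alpha_j)=0\}$, and let $U_J^+$ be generated by the $E_j$ with $j\in J$. The weights of $L$ are the weights $\gamma$ of $V$ for which $\xi-\gamma$ involves only the $\alpha_j$ with $j\in J$. The $E_i$ with $i\notin J$ therefore kill $L$, so $v_\xi\in U_J^+v$ for every nonzero weight vector $v\in L$. Also, $L$ is generated from $v_\xi$ by the $F_j$ with $j\in J$. By (D2), this gives $L=\sum_{\sigma\in W_\lambda}U_J^+v_{\sigma\xi}$. A lift of $\hat\tau$ maps $L$ onto $L_\tau$. It conjugates $U_J^+$ into $U^+$, because $\hat\tau\alpha_j$ is a positive root for $j\in J$. Both claims follow.
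\end{proof}

\begin{lemma}\label{LSchains}
Let $w$ be an LS path of shape $\lambda$, with directions $\tau_1>\dots>\tau_s$. A nonzero weight vector $v$ starts an optimal chain for $w$ if and only if $v_{\hat\tau_1\xi}\in U^+v$. The ends of the optimal chains span $\sum_{\sigma\in\tau_s}D_\sigma$.
\end{lemma}

\begin{proof}
The step $a_p\tau_p\lambda$ contributes at most $a_p(\lambda,\xi)$ to the score. So a chain is optimal if and only if $v_p\in L_{\tau_p}$ for $1\le p\le s$. Applying Lemma \ref{face} to $v_1$ and $v_s$, we see that the condition on $v$ is necessary and that the ends lie in the stated sum.

Conversely, for $\sigma\in W_\lambda$ we have $\hat\tau_1\sigma>\dots>\hat\tau_s\sigma$. By (D1), the vectors $v_p=v_{\hat\tau_p\sigma\xi}$, with the first and last repeated, form a chain, and it is optimal. The choice $\sigma=1$ gives the required starts. Letting $\sigma$ vary gives the required ends.
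\end{proof}

\subsection{Keys of arbitrary words}

Proposition \ref{greene}(2) only sees extremal starting vectors. The next lemma reduces all other starting vectors to these. It uses the classical quadratic relations, given by the Casimir operator, that hold on the orbit of a highest weight vector.

\begin{lemma}\label{casimir}
If $v$ starts an optimal chain for a word $w$, then some extremal vector in $U^+v$ does too.
\end{lemma}

\begin{proof}
Let $\lambda$ be the shape of $w$. Among the vectors of the finite-dimensional space $U^+v$ that start an optimal chain, take one of maximal weight $\gamma$, and rename it $v$. We show that $\gamma\in W\xi$.

Any chain can be made to end at $v_\xi$ without changing its score. So there are monomials $u_0,\dots,u_m$ such that $u_m\cdots u_0v$ is a nonzero multiple of $v_\xi$ and $s(u;v)=(\lambda,\xi)$. Form $g_p$ from $u_p$ by replacing each factor $E_j$ with $\exp(tE_j)$, using a new indeterminate $t$ for every factor of every $u_p$. Let $q^{y}$ act on $V_\beta$ by the formal power $q^{(y,\beta)}$, and put
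\[
g=g_m\,q^{x_m}g_{m-1}\cdots g_1\,q^{x_1}g_0.
\]
For $v'\in V$, let $\Phi(v')$ be the coefficient of $v_\xi$ in $gv'$. Let $\phi(v')$ be the coefficient of $q^{(\lambda,\xi)}$ in $\Phi(v')$, which is a polynomial in the indeterminates $t$.

If $v'$ is a weight vector, every exponent of $q$ in $\Phi(v')$ is the score of a chain starting at $v'$. So all exponents are at most $(\lambda,\xi)$, and $\phi(v')=0$ unless $v'$ starts an optimal chain. By the choice of $v$, we have $\phi(Xv)=0$ for every positive root vector $X$. On the other hand $\phi(v)\ne0$, because the product of all the indeterminates occurs in it with nonzero coefficient.

Take dual bases $(H_a),(H^a)$ of the Cartan subalgebra, a basis $(X_b)$ of the positive part of $\g$ made of root vectors, and the dual basis $(Y_b)$ of the negative part. The operator
\[
\Omega=\sum_aH_a\otimes H^a+\sum_b(X_b\otimes Y_b+Y_b\otimes X_b)
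\]
is well defined on $V\otimes V$ and commutes with $\g$ \cite[Chapter 2]{Kac}. Hence it commutes with $g\otimes g$. It preserves weights and multiplies $v_\xi\otimes v_\xi$ by $(\xi,\xi)$. Therefore $(\Phi\otimes\Phi)\circ\Omega=(\xi,\xi)\,\Phi\otimes\Phi$. Evaluating at $v\otimes v$ and taking the coefficient of $q^{2(\lambda,\xi)}$, we get
\[
(\gamma,\gamma)\phi(v)^2+2\sum_b\phi(X_bv)\phi(Y_bv)=(\xi,\xi)\phi(v)^2.
\]
The sum vanishes, so $(\gamma,\gamma)=(\xi,\xi)$. By (D3), $\gamma\in W\xi$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\g$ be a symmetrizable Kac--Moody algebra, $w$ a word of shape $\lambda$, and $\xi$ a dominant weight. The optimal chains for $w$ in $V(\xi)$ have score $(\lambda,\xi)$, and for every nonzero weight vector $v$ the following hold.
\begin{enumerate}
\item $v$ starts an optimal chain if and only if $v_{\sigma\xi}\in U^+v$, where $\sigma$ is the element of minimal length of $K_+(w)$.
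\item $v$ ends an optimal chain if and only if $v\in U^+v_{\sigma\xi}$ for some $\sigma\in K_-(w)$.
\end{enumerate}
In particular, $P(w)$ lies in the Demazure atom $\widehat\B_\nu$ if and only if $\nu$ is the highest weight at which an optimal chain for $w$ in $V(\lambda)$ starts.
\end{theorem}

\begin{proof}
The score is given by Proposition \ref{greene}(1).

(1) By Proposition \ref{greene}(2), whether an extremal vector starts an optimal chain depends only on $P(w)$. So Lemma \ref{LSchains} proves (1) when $v$ is extremal. In particular $v_{\sigma\xi}$ starts an optimal chain, and hence so does every $v$ with $v_{\sigma\xi}\in U^+v$. Conversely, let $v$ start an optimal chain. By Lemma \ref{casimir}, so does an extremal vector $v'\in U^+v$. Then $v_{\sigma\xi}\in U^+v'\subseteq U^+v$.

(2) Let $Z(w)=Z^{(\lambda,\xi)}_w(V)$ be the span of the ends of the optimal chains. We claim that $Z(w)=Z(P(w))$. Suppose first that $w$ has highest weight. Then \eqref{bound} gives $Z(w)\subseteq L$, and constant chains give equality. The same applies to $P(w)$. Otherwise choose $i$ with $\varepsilon_i(w)>0$. Lemma \ref{emax}(2) expresses $Z(w)$ in terms of $Z(e_i^{\max}w)$ by a rule that depends only on $i$ and $\varphi_i(w)$. Since $P$ is a crystal isomorphism, the claim follows by induction on the number of simple roots in $\lambda-\wt w$.

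By Lemma \ref{LSchains}, $Z(w)=\sum_{\sigma\in K_-(w)}D_\sigma$. Any two elements of a coset of $W_\lambda$ have a common upper bound in that coset, so this sum is a union. This proves necessity. Conversely, for $\sigma\in K_-(w)$ the line $V_{\sigma\xi}$ lies in $Z(w)$, which is spanned by ends of optimal chains. These ends are weight vectors, so $v_{\sigma\xi}$ is one of them. Hence so is every nonzero weight vector of $U^+v_{\sigma\xi}$.

The last assertion is (1) for $\xi=\lambda$, together with (P3).
\end{proof}

In an optimal chain we may replace $v_0$ by $v_1$ and $v_{m+1}$ by $v_m$. This gives the following form of the theorem.

\begin{corollary}\label{weights}
Suppose that $W_\lambda\subseteq W_\xi$. Over all optimal chains, the highest weight taken by $v_0$, or by $v_1$, is $K_+(w)\xi$. The lowest weight taken by $v_{m+1}$, or by $v_m$, is $K_-(w)\xi$.
\end{corollary}

The corollary applies to each fundamental weight $\xi=\omega_i$ with $(\lambda,\alpha_i)>0$. The stabilizers of these weights intersect in $W_\lambda$, so they determine both keys.

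\subsection{Frank words}

Call $w=b_1\otimes\dots\otimes b_r\in\B^{\mu_1}\otimes\dots\otimes\B^{\mu_r}$ \emph{frank} if its shape is $\mu_1+\dots+\mu_r$. For such a word the first vector of an optimal chain is forced, and we recover the reduction of Jacon and Lecouvey \cite{JL} and the main theorem of \cite{San}.

\begin{corollary}\label{frank}
If $w$ is frank, then $K_+(w)\mu_1=K_+(b_1)\mu_1$. In type $C$, if $b_1$ is an admissible column $C$ with split form $(\ell C,rC)$, then $rC$ is a column of $K_+(w)$.
\end{corollary}

\begin{proof}
Take $\xi=\mu_1$. A step $a\tau\mu_j$ of $b_j$ contributes at most $a(\mu_j,\xi)$ to the score, and these bounds add up to $(\lambda,\xi)$. So an optimal chain attains each of them. For the first step this forces $\wt v_1=K_+(b_1)\mu_1$, by (D3). Now apply Corollary \ref{weights}. For the second claim, the LS path of $C$ has the steps $\frac12\wt(rC)$ and $\frac12\wt(\ell C)$, see \cite{Lec}.
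\end{proof}

\section{Combinatorial description in the classical and affine \texorpdfstring{$A$}{A} types}\label{SecClassical}

\subsection{Positive bases}

When the $E_i$ act without signs, chains of vectors become chains in a poset.

\begin{proposition}\label{positive}
Let $V'$ be a direct sum of $V(\xi)$ and of modules $V(\xi')$ with $\xi'$ strictly lower than $\xi$. Suppose that $V'$ has a basis $(v_S)$ of weight vectors in which all the $E_i$ have nonnegative matrices. Write $S'\le S$ if $v_{S'}$ occurs in $uv_S$ for some monomial $u$. If a word $w$ has steps $x_1,\dots,x_m$ and shape $\lambda$, then
\begin{equation}\label{poset}
(\lambda,\xi)=\max_{S_1\ge\dots\ge S_m}\ \sum_{p=1}^m(x_p,\wt v_{S_p}).
\end{equation}
Suppose also that $W_\lambda\subseteq W_\xi$, and that $(\lambda,\xi')<(\lambda,\xi)$ for all the other summands. Then, over all maximizing sequences, $S_1$ has a least value and $S_m$ has a greatest value. They are the basis elements of weights $K_+(w)\xi$ and $K_-(w)\xi$.
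\end{proposition}

\begin{proof}
Given a chain in $V'$, choose a basis vector occurring in $v_m$ and trace it backwards. This gives a decreasing sequence with the same weights. Conversely, given $S_1\ge\dots\ge S_m$, put $v_1=v_{S_1}$ and apply suitable monomials successively. There is no cancellation, so we obtain a chain in which $v_{S_p}$ occurs in $v_p$. We take $v_0=v_1$ and $v_{m+1}=v_m$.

The projection of a chain to a summand is a chain with the same score, unless it kills the last vector. So \eqref{poset} follows from Theorem \ref{main}.

Now make the additional assumptions, and consider the chain built from a maximizing sequence. Its last vector lies in $V(\xi)$, and its projection to $V(\xi)$ is optimal. The weights in $W\xi$ occur in no other summand. Hence Theorem \ref{main} gives $v_{K_+(w)\xi}\in U^+v_{S_1}$ and $v_m\in U^+v_{K_-(w)\xi}$. These are the required bounds on $S_1$ and $S_m$. They are attained by Corollary \ref{weights}.
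\end{proof}

\subsection{Types $A$, $B$ and $C$}

In types $A_{n-1}$, $B_n$ and $C_n$ we use, respectively, the alphabets
\[
1<\dots<n,\qquad 1<\dots<n<0<\ov n<\dots<\ov1,\qquad 1<\dots<n<\ov n<\dots<\ov1.
\]
A \emph{column} is any strictly increasing sequence of letters. Columns of equal length are compared entrywise. In type $A$ we work with $\mathfrak{gl}_n$.

\begin{theorem}\label{ABC}
Let $w$ be a word of type $A_{n-1}$, $B_n$ or $C_n$, with steps $x_1,\dots,x_m$ and shape $\lambda$. For $1\le k\le n$,
\[
\lambda_1+\dots+\lambda_k=\max\sum_{p=1}^m(x_p,\wt S_p),
\]
the maximum being over the sequences $S_1\ge\dots\ge S_m$ of columns of length $k$. If $\lambda_k>\lambda_{k+1}$, then over all maximizing sequences there is a least $S_1$ and a greatest $S_m$. They are the columns of length $k$ of $K_+(w)$ and $K_-(w)$, respectively.
\end{theorem}

\begin{proof}
The vector representation has a basis indexed by the alphabet. Each letter but the first is sent to a nonzero multiple of the preceding letter by exactly one $E_i$, and the $E_i$ have no other nonzero entries. After rescaling the basis, all these entries are positive.

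Let $V'$ be the $k$-th exterior power, with the basis of increasing wedge products. Each $E_i$ moves one entry of a column to the preceding letter, provided that letter is free, and the coefficient is positive. The order generated by these moves is the entrywise order.

Put $\xi=\epsilon_1+\dots+\epsilon_k$. In types $A$ and $B$ we have $V'=V(\xi)$. In type $C$ the other summands have highest weights $\epsilon_1+\dots+\epsilon_{k-2j}$ with $j\ge1$. If $\lambda_k>\lambda_{k+1}$, then $W_\lambda\subseteq W_\xi$ and $\lambda_k>0$. So Proposition \ref{positive} applies.
\end{proof}

\begin{example}
In type $C_3$, the tableau with rows $1\,3\,\ov1$, $3\,\ov3$ and $\ov3$ has reading word $\ov1\,3\,\ov3\,1\,3\,\ov3$. Here is a maximizing sequence for each $k$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccc|c}
w_p&\ov1&3&\ov3&1&3&\ov3&\text{score}\\\hline
k=1&\ov1&\ov2&\ov3&\ov3&3&2&3\\
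k=2&3\,\ov1&3\,\ov1&2\,\ov3&1\,\ov3&1\,3&1\,2&5\\
k=3&3\,\ov2\,\ov1&3\,\ov2\,\ov1&2\,\ov3\,\ov1&1\,\ov3\,\ov2&1\,3\,\ov2&1\,2\,\ov3&6
\end{array}
\]
The first and last entries of the three rows are the columns of the right and left keys. They agree with the keys that \cite{San} obtains for this tableau from six skew tableaux.
\end{example}

\subsection{Type $D$}

In type $D_n$ the wedge basis has signs, and terms can cancel. We keep track of the cancellations with marked curves, in the manner of the Temperley--Lieb diagram calculus. A different, algorithmic, approach to certain trails in the classical types is in \cite{KKN}.

Let $1\le k\le n-2$ and $\xi=\epsilon_1+\dots+\epsilon_k$, so that $V(\xi)=\bigwedge^k\C^{2n}$. The simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<n$, and $\alpha_n=\epsilon_{n-1}+\epsilon_n$.

\begin{definition}
A \emph{walk} is a sequence $\gamma^0,\dots,\gamma^N$ in $\{-1,0,1\}^n$ such that $\gamma^0$ and $\gamma^N$ have exactly $k$ nonzero entries and each difference $\gamma^t-\gamma^{t-1}$ is a simple root $\alpha_{i_t}$. Its \emph{points} are the pairs $(t,j)$ with $\gamma^t_j=0$, and $t$ is the \emph{time} of the point. For each $t\geq1$ we draw edges as follows.
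\begin{itemize}
\item If $\gamma^{t-1}_j=\gamma^t_j=0$, join $(t-1,j)$ to $(t,j)$.
\item Each of the two coordinates that change vanishes at exactly one of the times $t-1$ and $t$. Join the two resulting points, and \emph{mark} this edge if $i_t=n$.
\end{itemize}
The edges form disjoint curves. The walk is \emph{balanced} if every curve that is not closed runs from time $0$ to time $N$, and every closed curve has an even number of marked edges.
\end{definition}

\begin{lemma}\label{balanced}
A walk is balanced if and only if $E_{i_N}\cdots E_{i_1}v_{\gamma^0}\ne0$.
\end{lemma}

\begin{proof}
Choose the basis of $\C^{2n}$ so that, for $i<n$, $E_i$ acts by $i+1\mapsto i$ and $\ov i\mapsto\ov{i+1}$, while $E_n$ acts by $\ov n\mapsto n-1$ and $\ov{n-1}\mapsto n$. Take wedge products in the order $1<\dots<n<\ov n<\dots<\ov1$. A column is determined by its weight together with a colouring of its zero coordinates. The coordinate $j$ is \emph{full} if both $j$ and $\ov j$ occur, and \emph{empty} if neither does.

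For $i<n$, the operator $E_i$ changes the coordinates $i,i+1$ in one of four ways:
\[
(0,1)\to(1,0),\quad(-1,0)\to(0,-1),\quad(-1,1)\to(0,0),\quad(0,0)\to(1,-1).
\]
In the first two cases the zero keeps its colour. In the third, we obtain the sum of the two colourings in which the new zeros have different colours. In the fourth, the result is nonzero exactly when the two zeros have different colours. All coefficients equal $1$. The operator $E_n$ is conjugate to $E_{n-1}$ by the exchange of $n$ and $\ov n$. So it acts in the same way with the last coordinate negated, except that the coefficient is $-1$ when the zero in coordinate $n$ is full.

The coefficient of $v_{\gamma^N}$ in $E_{i_N}\cdots E_{i_1}v_{\gamma^0}$ is therefore a signed count of colourings of all the points. In these colourings the points at times $0$ and $N$ are empty, and the colour changes along an edge exactly when its two ends have the same time. The count is a product over the curves.

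As we follow a curve, the direction of time reverses exactly at the edges where the colour changes. So a curve with both ends at time $0$, or both at time $N$, has no colouring. A curve from time $0$ to time $N$ has exactly one. A closed curve has two, which differ at every point. Each marked edge has exactly one end in coordinate $n$, so the signs of these two colourings differ by $(-1)^r$, where $r$ is the number of marked edges on the curve. The product is thus nonzero exactly when the walk is balanced.
\end{proof}

\begin{example}
In type $D_4$ with $k=2$, the walk $-\alpha_3,\,0,\,\alpha_3$ is balanced. The walk $-\alpha_3,\,0,\,\alpha_4$ is not, since it has a closed curve with one marked edge.
\end{example}

\begin{theorem}\label{typeD}
Let $w$ be a word of type $D_n$, with steps $x_1,\dots,x_m$ and shape $\lambda$. For $1\le k\le n-2$,
\[
\lambda_1+\dots+\lambda_k=\max\sum_{p=1}^m(x_p,\gamma^{t_p}),
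\]
the maximum being over all balanced walks $\gamma^0,\dots,\gamma^N$ and all $0\le t_1\le\dots\le t_m\le N$. If $\lambda_k>\lambda_{k+1}$, then over all maximizers the highest $\gamma^0$ is $K_+(w)\omega_k$ and the lowest $\gamma^N$ is $K_-(w)\omega_k$.
\end{theorem}

\begin{proof}
By Lemma \ref{balanced}, a balanced walk with chosen times gives a chain from $v_{\gamma^0}$ to $v_{\gamma^N}$ whose score is the sum above. Conversely, expand a chain between two extremal vectors in monomials and keep a nonzero term. This gives a balanced walk with the same start, end and score. Any chain can be made to start at the lowest weight vector, or to end at the highest one, without changing its score. The result now follows from Theorem \ref{main} and Corollary \ref{weights}.
\end{proof}

The two remaining fundamental weights are minuscule. All their weight vectors are extremal, so by (D1) a chain is just a weakly decreasing sequence of spin columns in the Bruhat order. Together with Theorem \ref{typeD}, this determines the shape and both keys of every word of type $D_n$.

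\subsection{Affine type $A$}

Let $\g=\widehat{\mathfrak{sl}}_n$, with null root $\delta$, and fix $a\in\Z/n\Z$. Give the box in row $r$ and column $s$ of a partition the residue $a+s-r$. The weight of a partition is $\omega_a$ minus one root $\alpha_i$ for each box of residue $i$.

The Fock space has a basis of partitions, on which $E_i$ acts by summing over all ways of removing a box of residue $i$. It is the direct sum of $V(\omega_a)$ and of copies of $V(\omega_a-j\delta)$ with $j\ge1$. The partitions with weight in $W\omega_a$ are the $n$-cores. For these facts see \cite{LLT}. If $(\lambda,\alpha_a)>0$, then $(\lambda,\delta)>0$, so Proposition \ref{positive} gives the following.

\begin{theorem}\label{affine}
Let $w$ be a word for $\widehat{\mathfrak{sl}}_n$, with steps $x_1,\dots,x_m$ and shape $\lambda$. Then $(\lambda,\omega_a)$ is the maximum of $\sum_p(x_p,\wt\eta_p)$ over the sequences of partitions $\eta_1\supseteq\dots\supseteq\eta_m$. If $(\lambda,\alpha_a)>0$, then over all maximizing sequences there is a smallest $\eta_1$ and a largest $\eta_m$. They are the $n$-cores of weights $K_+(w)\omega_a$ and $K_-(w)\omega_a$.
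\end{theorem}

\section{Chains in the Bruhat order}\label{SecBruhat}

Call a chain \emph{extremal} if all its vectors are extremal. By (D1), this is the same as a weakly decreasing sequence in the Bruhat order on $W\xi$. If extremal chains always sufficed, Theorem \ref{main} would involve only the Weyl group. We determine when this happens in finite type. Let $\rho$ be the sum of the fundamental weights.

\begin{theorem}\label{bruhat}
Let $\g$ be of finite type and let $\xi$ be dominant. Every word has an extremal optimal chain in $V(\xi)$ if and only if every covering relation of the Bruhat order on $W\xi$ is given by a simple reflection.
\end{theorem}

\begin{proof}
Suppose that $\sigma\xi$ covers $\sigma'\xi$, and that their difference $\beta$ is not a multiple of a simple root. By (D1), some monomial sends $v_{\sigma\xi}$ to a nonzero multiple of $v_{\sigma'\xi}$. Let $E_j$ be the factor that acts first. Choose $y\in\Lambda$ with $(y,\beta)=0<(y,\alpha_j)$, and consider the word with the three steps $N\sigma\rho,\ y,\ N\sigma'\rho$. For $N$ large, every optimal chain has $\wt v_1=\sigma\xi$ and $\wt v_3=\sigma'\xi$. If $v_2$ is extremal, it has one of these two weights. But then the choice $v_2=E_jv_{\sigma\xi}$ gives a strictly greater score. So this word has no extremal optimal chain.

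Conversely, suppose that all covers are given by simple reflections. We first make an observation. Let $\gamma,s_j\gamma\in W\xi$ be distinct, let $i\ne j$, and suppose that their products with $\alpha_i$ are nonzero and of the same sign. Then $s_i$ changes the lengths of both by the same amount. So $s_i\gamma$ and $s_is_j\gamma$, which are related by a reflection, also form a cover. Their difference is a multiple of $s_i\alpha_j$, and this forces $(\alpha_i,\alpha_j)=0$.

A highest weight word has the constant optimal chain $v_\xi,\dots,v_\xi$, and extremal chains are insensitive to subdivision of steps. Following the proof of Lemma \ref{emax}, it is therefore enough to show this: for $x$ and $\tilde x$ as in Lemma \ref{reflect}, every extremal chain for $\tilde x$ yields one for $x$ with at least the same score.

Refine the given chain to a saturated chain in $W\xi$, and let $\gamma$ be the weight assigned to the step $s_iy$. We assign $s_i\gamma$ to $y$, which gives the same contribution. If $(\gamma,\alpha_i)=0$, nothing more is needed.

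Suppose that $(\gamma,\alpha_i)>0$. Go back from $\gamma$ along the saturated chain, until a cover given by $s_i$ or the beginning is reached. Each move subtracts a positive multiple of some $\alpha_j$ with $j\neq i$, so the product with $\alpha_i$ stays positive. By the observation, each such $s_j$ commutes with $s_i$, and the product is constant. Apply $s_i$ to the weights on this stretch, for the steps of $x'$ only. The result is again a decreasing sequence in the Bruhat order. We have subtracted a fixed positive multiple of $\alpha_i$ along a final segment of $x'$. Since $x'$ ends at its least height, the score does not decrease.

If $(\gamma,\alpha_i)<0$, go forward from $\gamma$ in the same way. This adds a fixed positive multiple of $\alpha_i$ along an initial segment of $x''$. Since the heights of $x''$ are nonnegative, the score again does not decrease.
\end{proof}

When the condition holds and $W_\lambda\subseteq W_\xi$, extremal chains also detect the keys. To see this, apply Theorem \ref{bruhat} to $w$ preceded by the step $\sigma\rho$ with $\sigma\in K_+(w)$. The new word has greatest score $(\rho+\lambda,\xi)$, so we obtain an extremal optimal chain for $w$ that starts at $v_{\sigma\xi}$. For the left key, append $\sigma\rho$ with $\sigma\in K_-(w)$. The condition holds for both fundamental weights of $G_2$, so this type also has a purely combinatorial rule. It fails for $\omega_2$ in type $C_3$, where $\{2,\ov1\}$ covers $\{2,\ov3\}$.

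\begin{example}
In type $C_3$, take $w=2\,2\,\ov2\,2\,2\,\ov3\,\ov3$ and $k=2$. The sequence
\[
2\,\ov1,\quad 2\,\ov1,\quad 2\,\ov2,\quad 2\,\ov3,\quad 2\,\ov3,\quad 2\,\ov3,\quad 2\,\ov3
\]
has score $6$. Any sequence with $S_3\ne\{2,\ov2\}$ has score at most $5$. Indeed, if $2\in S_3$, the third letter scores $-1$. If $\min S_3>2$, the first two letters do not score. If $1\in S_3$, at most two of the last four letters score. So every maximizing sequence passes through a column of weight zero, and none is extremal.
\end{example}

\section{Final Remarks}

Theorem \ref{main} is uniform, but in general the relation $v_{p+1}\in U^+v_p$ is a condition of linear algebra. We have made it combinatorial in types $A$, $B$, $C$, $D$, $G_2$, in affine type $A$, and for all minuscule weights. We have no such description for the other fundamental weights of $F_4$, $E_6$, $E_7$ and $E_8$, nor for other Kac--Moody algebras. Theorem \ref{bruhat} shows that the Bruhat order alone cannot provide one in general. By Proposition \ref{positive}, an explicit weight basis in which the $E_i$ have nonnegative matrices would be enough.

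\providecommand{\texorpdfstring}[2]{#1}
\end{document}
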